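\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\d{\partial}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\dd{\mathsf{d}}
\def\cD{\mathcal{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Optimal boundary regularity for exponential convergence to quasi-stationary distributions of multi-dimensional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study absorbed Markov processes whose law, conditioned on survival, converges exponentially fast in total variation, uniformly in the initial distribution. We characterize this property for strong Feller processes, without any gradient estimate, and use the result to find how much boundary regularity a diffusion in $\R^d$, $d\ge3$, needs. For measurable coefficients with ellipticity ratio $\kappa\ge d-2$, the critical H\"older exponent of the boundary is $\frac{(d-2)\kappa-1}{3(d-2)\kappa+1}$. Thus the property holds for all uniformly elliptic diffusions in all $\beta$-H\"older domains if and only if $\beta\ge1/3$. For continuous coefficients any H\"older exponent is enough, and no weaker modulus is.
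\end{abstract}

\section{Introduction}

Consider a Markov process $X$ on $E\cup\{\d\}$, where $\d\notin E$ is a cemetery point reached at time $\tau_\d$, and suppose that $\P_x(t<\tau_\d)>0$ for all $x\in E$ and $t\ge0$. We ask whether there are a probability measure $\alpha$ on $E$ and constants $B,\gamma>0$ such that, for every initial distribution $\mu$ on $E$,
\begin{equation}\label{eq:cv}
\|\P_\mu(X_t\in\cdot\mid t<\tau_\d)-\alpha\|_{TV}\le Be^{-\gamma t},\qquad\forall t\ge0 .
\end{equation}
In that case $\alpha$ is the only quasi-stationary distribution of $X$.

Champagnat, Coulibaly-Pasquier and Villemonais~\cite[Theorem~3.1]{CCV} derived~\eqref{eq:cv} from three assumptions: a gradient estimate for the semigroup, a linear lower bound on the probability of escaping from the boundary, and irreducibility. For uniformly elliptic diffusions in $\R^d$, they checked these assumptions when the domain is $C^2$ and the diffusion coefficient has a square-Dini modulus of continuity.

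Our aim is to find the regularity that~\eqref{eq:cv} really requires. Theorem~\ref{thm:general} replaces the first two assumptions by a necessary and sufficient condition. Our main result, Theorem~\ref{thm:meas}, concerns diffusions with measurable coefficients and ellipticity ratio $\kappa$ in H\"older domains of $\R^d$, $d\ge3$. It shows that the critical H\"older exponent is
\begin{equation}\label{eq:critical}
\beta_c(d,\kappa)=\frac{(d-2)\kappa-1}{3(d-2)\kappa+1}\qquad\text{if }\kappa\ge d-2,
\end{equation}
which covers every $\kappa$ in dimension three. Theorem~\ref{thm:moduli} describes how regularity of the coefficients can be traded for regularity of the boundary. In particular, for the coefficients of~\cite{CCV}, the $C^2$ boundary can be replaced by a H\"older boundary of any exponent, but not by a merely continuous one.

\bigskip

For diffusions with H\"older coefficients, exponential convergence is known in every bounded domain~\cite[Theorem~1.1]{CV23}, but with a prefactor that depends on $\mu$. Uniform convergence is related to intrinsic ultracontractivity~\cite{KP} and to the lifetime of conditioned diffusions. The closest earlier work is that of Bass and Burdzy~\cite{BB92}. They bound these lifetimes for operators in divergence and non-divergence form, and find the critical order $1/3$ for twisted H\"older domains, whose boundaries need not be graphs. Kim and Song~\cite{KS} prove intrinsic ultracontractivity in those domains and in domains lying locally above a graph, for differentiable diffusion matrices. For non-divergence operators, the elliptic boundary Harnack principle has critical exponent $1/2$~\cite{BB94}, and a parabolic version is proved above that exponent in~\cite{DS}. For measurable coefficients, we know of no earlier result on~\eqref{eq:cv} in general H\"older domains of exponent $\beta\le1/3$, positive or negative.

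We borrow several ideas. The decomposition along level sets of a hitting probability goes back to Cranston and McConnell~\cite{CM} and to~\cite{BB92}. Potentials of radial sub- and supersolutions are a tool of Landis~\cite{Landis}. Our counterexamples use the radial coefficients of Gilbarg and Serrin~\cite{GS} around thin spikes, in the spirit of the counterexample in~\cite{BB94}.

As in~\cite{CCV}, we reach~\eqref{eq:cv} through the following condition.

\paragraph{Condition (A).} There are $t_0,c_1,c_2>0$ and probability measures $(\nu_{x,y})_{x,y\in E}$ on $E$ such that, for all $x,y,z\in E$ and $t\ge0$,
\begin{itemize}
\item[(A1)] $\P_x(X_{t_0}\in\cdot\mid t_0<\tau_\d)$ and $\P_y(X_{t_0}\in\cdot\mid t_0<\tau_\d)$ are both at least $c_1\nu_{x,y}$;
\item[(A2)] $\P_{\nu_{x,y}}(t<\tau_\d)\ge c_2\P_z(t<\tau_\d)$.
\end{itemize}

By~\cite[Theorem~2.1]{CV16}, Condition~(A) is equivalent to~\eqref{eq:cv}, and one can then take $\nu_{x,y}=\nu$ independent of $x,y$. By~\cite[(1.2)]{CCV}, it also gives
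\begin{equation}\label{eq:contr}
\|\P_{\mu_1}(X_t\in\cdot\mid t<\tau_\d)-\P_{\mu_2}(X_t\in\cdot\mid t<\tau_\d)\|_{TV}\le\frac{Be^{-\gamma t}\,\|\mu_1-\mu_2\|_{TV}}{c(\mu_1)\vee c(\mu_2)},
\end{equation}
where $c(\mu)=\inf_{t\ge0}\P_\mu(t<\tau_\d)/\sup_z\P_z(t<\tau_\d)$.

Section~\ref{sec:main} states the results and proves the general criterion. Section~\ref{sec:pos} proves convergence for diffusions, and Section~\ref{sec:neg} constructs the counterexamples.

\section{Quasi-stationary behavior without gradient estimates}\label{sec:main}

\subsection{A general result}

Let $E\cup\{\d\}$ be a compact metric space and let $X$ be continuous and strong Markov. We write $P_tf(x)=\E_x(f(X_t)\one_{t<\tau_\d})$ and $u_t=P_t\one_E$, and $T_K$ for the entrance time in $K$. We assume that, for some $t_1>0$:
\begin{itemize}
\item[(C1)] $P_{t_1}f$ is continuous on $E$ for every bounded measurable $f$;
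\item[(C2)] $\P_x(X_{t_1}\in O)>0$ for all $x\in E$ and all non-empty open $O\subset E$;
\item[(C3)] $\inf_K\sup_{x\in E}\P_x(t_1<T_K\wedge\tau_\d)=0$, where $K$ ranges over compact subsets of $E$.
\end{itemize}
Fix a compact set $K_0\subset E$ with non-empty interior and put
\[
h(x)=\P_x(X_t\in K_0\text{ for some }t\ge t_1).
\]
By (C1) and (C2), $h$ is continuous and positive on $E$. By the strong Markov property, for every stopping time $T$,
\begin{equation}\label{eq:super}
\E_x\big(h(X_T)\one_{T<\tau_\d}\big)\le h(x).
\end{equation}
Let $S_k$ be the exit time from $U_k=\{x\in E:h(x)<e^{-k}\}$, so that $S_k\le\tau_\d$, and let $m(k)=\sup_x\E_x(S_k)$.

\begin{thm}\label{thm:general}
Under (C1)--(C3), the convergence~\eqref{eq:cv} holds if and only if there are $t_2,C>0$ such that
\begin{equation}\label{eq:dom}
\P_x(t_2<\tau_\d)\le Ch(x),\qquad\forall x\in E.
\end{equation}
In that case, \eqref{eq:contr} holds with $\mu_i(h)$ in place of $c(\mu_i)$, for a larger $B$. Moreover, \eqref{eq:dom} holds as soon as $\sum_{k\ge k_0}m(k)<\infty$ for some $k_0$.
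\end{thm}

\begin{rem}
This contains~\cite[Theorem~3.1]{CCV}. Let $\rho_\d$ be the distance to $\d$. The gradient estimate assumed there gives (C1) and $u_{t_1}\le C\rho_\d$, hence (C3). The irreducibility assumption gives (C2). The remaining assumption, $\P_x(T_K\le t_1<\tau_\d)\ge C'\rho_\d(x)$, gives $\rho_\d\le Ch$ by~\eqref{eq:super}, hence~\eqref{eq:dom}. A related characterization by Lyapunov functions is in~\cite[Section~3.3]{CV23}.
\end{rem}

\subsection{The case of diffusions in rough domains}

For $\kappa\ge1$, let $\cD_\kappa$ be the class of continuous strong Markov processes in $\R^d$ that are weak solutions of
\[
dX_t=\sigma(X_t)dW_t+b(X_t)dt,\qquad I\le A:=\sigma\sigma^*\le\kappa I,
\]
with $W$ a Brownian motion and $\sigma,b$ bounded and Borel. Such a process exists for all such coefficients~\cite{K73}, and we do not assume uniqueness. Every uniformly elliptic diffusion with bounded coefficients belongs to some $\cD_\kappa$ after a linear change of time. The process is absorbed when it leaves a bounded connected open set $D$, so $E=D$.

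A \emph{modulus} is a non-decreasing concave function from $(0,\infty)$ to $[0,\infty)$. Let $\omega$ be a positive modulus with $\omega(0+)=0$. We say that $D$ has \emph{boundary of modulus $\omega$} if each $p\in\d D$ is the origin of orthonormal coordinates $x=(x',x_d)$ in which, for some $r_0,C>0$,
\begin{equation}\label{eq:chart}
\begin{gathered}
D\cap B(p,r_0)=\{x_d>f(x')\}\cap B(p,r_0),\\
|f(x')-f(y')|\le C\omega(|x'-y'|).
\end{gathered}
\end{equation}
When $\omega(s)=s^\beta$, we say that $D$ is \emph{$\beta$-H\"older}.

\begin{thm}\label{thm:meas}
Let $d\ge3$, $\kappa\ge1$, $a_+=(d-2)\kappa-1$ and $a_-=\max\{0,(d-2)/\kappa-1\}$.
\begin{itemize}
\item[(i)] If $\beta>\dfrac{a_+}{3a_++4}$, then~\eqref{eq:cv} holds for every $X\in\cD_\kappa$ in every $\beta$-H\"older domain.
\item[(ii)] If $0<\beta<\dfrac{a_+-a_-}{3a_+-a_-+4}$, then~\eqref{eq:cv} fails for some $\beta$-H\"older domain $D$ and some $X\in\cD_\kappa$ with $b=0$ and $A$ smooth in $D$.
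\end{itemize}
For $\kappa\ge d-2$, both bounds are equal to~\eqref{eq:critical}.
\end{thm}

We say that $A$ has modulus $\psi$ if $\|A(x)-A(y)\|\le\psi(|x-y|)$ in a neighborhood of $\overline D$. We allow $\psi(0+)>0$.

\begin{thm}\label{thm:moduli}
Let $d\ge3$ and $\kappa>1$. There are constants $c_\star=c_\star(d,\kappa)>0$ and $C_\star=C_\star(d)$ with the following properties.
\begin{itemize}
\item[(i)] Let $X\in\cD_\kappa$, let $A$ have modulus $\psi$ and let $D$ have boundary of modulus $\omega$. Then~\eqref{eq:cv} holds if
\[
\limsup_{\eps\to0}\frac1{\log(1/\omega(\eps))}\int_\eps^1\psi(v)\frac{dv}v<c_\star .
\]
\item[(ii)] If $\psi(0+)=0$ and
\[
\limsup_{\eps\to0}\frac1{\log(1/\omega(\eps))}\int_\eps^{1/\log(1/\eps)}\psi(v)\frac{dv}v>C_\star ,
\]
then~\eqref{eq:cv} fails for some $D$ with boundary of modulus $\omega$ and some $X\in\cD_\kappa$ with $b=0$ and $A$ of modulus $\psi$.
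\end{itemize}
\end{thm}

\begin{cor}\label{cor:main}
Consider uniformly elliptic diffusions with bounded measurable coefficients in $\R^d$, $d\ge3$.
\begin{itemize}
\item[(a)] \eqref{eq:cv} holds for all of them in all $\beta$-H\"older domains if and only if $\beta\ge1/3$.
\item[(b)] \eqref{eq:cv} holds for all those with continuous $A$, in all domains with boundary of modulus $\omega$, if and only if $\omega(s)=O(s^\beta)$ at $0$ for some $\beta>0$.
\item[(c)] If $A$ is Dini continuous, \eqref{eq:cv} holds in every domain with continuous boundary.
\end{itemize}
\end{cor}

\begin{proof}
The ratio in~\eqref{eq:critical} increases strictly to $1/3$ as $\kappa\to\infty$, and $a_+/(3a_++4)<1/3$ for all $\kappa$. This gives (a). In (c), and in the ``if'' part of (b), the upper limit in Theorem~\ref{thm:moduli}(i) is zero. If $\omega$ is not $O(s^\beta)$ for any $\beta>0$, choose $\eps_j\to0$ with $\omega(\eps_j)\ge\eps_j^{1/j^2}$, and a modulus $\psi$ with $\psi(0+)=0$ and $\psi(\eps_j)\ge1/j$. The upper limit in Theorem~\ref{thm:moduli}(ii) is then infinite.
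\end{proof}

\begin{rem}
The modulus equal to $1/\log(1/s)$ near $0$ is square-Dini, so it is allowed in~\cite[Assumption~S2]{CCV}. For this $\psi$ and $\omega(s)=(\log(1/s))^{-q}$ near $0$, Theorem~\ref{thm:moduli} gives convergence for large $q$ and a counterexample for small $q$.
\end{rem}

\begin{rem}
We do not decide what happens at the exponent~\eqref{eq:critical} itself. Nor do we find the exact critical exponent when $1<\kappa<d-2$. In that range it lies between the two bounds of Theorem~\ref{thm:meas}. It is comparable to $\kappa-1$ as $\kappa\to1$, by Theorem~\ref{thm:meas}(ii) and Theorem~\ref{thm:moduli}(i) with $\psi\equiv\kappa-1$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:general}}

If~\eqref{eq:cv} holds, choose a compact set $K$ with $\nu(K)>0$. By (A1) and~\eqref{eq:super},
$c_1\nu(K)u_{t_0}(x)\le\P_x(X_{t_0}\in K)\le h(x)/\min_Kh$, which is~\eqref{eq:dom}. In the next three steps we assume~\eqref{eq:dom} and prove Condition~(A). The last step treats the summability condition.

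We use that the product of two strong Feller kernels is continuous in total variation~\cite[Ch.~1, Theorem~5.10]{Revuz}. By (C1), this applies to $x\mapsto\delta_xP_{2t_1}$.

\subsubsection{Return to an open set}

By (C3), there is a compact $K\supset K_0$ with $\sup_x\P_x(t_1<T_K\wedge\tau_\d)\le1/2$. For $t_3=t_2+nt_1$ and $n$ large,
\[
\P_x(t_3<T_K\wedge\tau_\d)\le2^{-n}u_{t_2}(x)\le h(x)/2 .
\]
Since $h(x)\le\P_x(T_K<\infty)$, we get $\P_x(T_K\le t_3)\ge h(x)/2$.

For compact $K'\subset E$, the function $y\mapsto\P_y(X_s\in K',\ \forall s\in[t_1,t_1+t_3])$ is continuous by (C1). It increases to $u_{t_1+t_3}>0$ as $K'$ exhausts $E$, so it is bounded below on $K$ for some $K'$. The strong Markov property at $T_K$ then gives $\P_x(X_{t_3+t_1}\in K')\ge ch(x)$. Put $t_4=t_3+2t_1$. By (C1) and (C2), every non-empty open $O\subset E$ has a constant $c_O>0$ such that
\begin{equation}\label{eq:return}
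\P_x(X_{t_4}\in O)\ge c_Oh(x),\qquad\forall x\in E.
\end{equation}

\subsubsection{Comparison of survival probabilities}

Let $M_t=\|u_t\|_\infty$. By~\eqref{eq:dom} and~\eqref{eq:return}, $u_{t_2+2t_1}\ge u_{t_4}\ge\theta u_{t_2}$ for some $\theta>0$. Applying $P_{t-t_2}$, we get $M_{t+2t_1}\ge\theta M_t$ for $t\ge t_2$. Choose a compact $K''$ with $\sup_x\P_x(t_1<T_{K''}\wedge\tau_\d)\le\theta/2$. Then
\[
\theta M_t\le M_{t+t_1}\le\tfrac\theta2M_t+\sup_{K''}u_t,\qquad\text{so}\qquad\sup_{K''}u_t\ge\tfrac\theta2M_t .
\]
For $t\ge t_4$, the function $u_t/M_t$ is the image under $P_{2t_1}$ of a function bounded by $1/\theta$. These functions are therefore equicontinuous. Hence there are finitely many non-empty open sets such that, for each $t\ge t_4$, we have $u_t\ge\theta M_t/4$ on one of them. By~\eqref{eq:return}, $u_t\ge u_{t+t_4}\ge cM_th$ for $t\ge t_4$. For $t\le t_4$ we have $u_t\ge u_{t_4}\ge ch$. Thus
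\begin{equation}\label{eq:surv}
u_t\ge cM_th,\qquad\forall t\ge0.
\end{equation}

\subsubsection{Proof of Condition (A)}

Fix $x_0\in E$ and a compact $F\subset E$ with $4\eta:=\P_{x_0}(X_{2t_1}\in F)>0$. Let $O\subset E$ be an open neighborhood of $x_0$ on which $\|\delta_yP_{2t_1}-\delta_{x_0}P_{2t_1}\|_{TV}\le\eta$. Put $\mu_x=\P_x(X_{t_4}\in\cdot\mid X_{t_4}\in O)$ and $t_0=t_4+2t_1$. By~\eqref{eq:dom} and~\eqref{eq:return},
\[
\P_x(X_{t_0}\in\cdot\mid t_0<\tau_\d)\ge c\,\mu_xP_{2t_1}.
\]
Each $\mu_xP_{2t_1}$ is within $\eta$ of $\delta_{x_0}P_{2t_1}$. So the infimum of $\mu_xP_{2t_1}$ and $\mu_yP_{2t_1}$ gives mass at least $2\eta$ to $F$. Its normalized restriction $\nu_{x,y}$ to $F$ satisfies (A1). Since $\nu_{x,y}(h)\ge\min_Fh$, \eqref{eq:surv} gives (A2). It also gives $c(\mu)\ge c\,\mu(h)$, as claimed.

\subsubsection{The summability condition}

Since $m$ is non-increasing, the times $s_j=2^{j+2}e\,m(2^j)$ have a finite sum $t_2$ over $j\ge j_0$, for some $j_0$. Markov's inequality and the Markov property give $\P_x(S_{2^j}>s_j)\le\eps_j:=\exp(-2^{j+2})$. By~\eqref{eq:super}, $\P_x(S_k<\tau_\d)\le e^kh(x)$. Hence $u_{s_j}\le\exp(2^j)h+\eps_j$. Since $P_sh\le h$, induction on $n$ yields
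\[
u_{t_2}\le u_{s_{j_0}+\dots+s_n}\le\Big(\exp(2^{j_0})+\sum_{j_0\le j<n}\eps_j\exp(2^{j+1})\Big)h+\eps_n .
\]
Letting $n\to\infty$ gives~\eqref{eq:dom}.\qed

\section{Quasi-stationary behavior of diffusions in rough domains}\label{sec:pos}

From now on $X\in\cD_\kappa$ is defined in all of $\R^d$, $L$ is its generator, $\tau_\d$ is its entrance time in $D^c$ and $S_O$ is its exit time from $O$. The constants $c,C$ may depend on $X$ and $D$, but never on the small parameter $r$.

\subsection{Preliminary estimates}

We use three classical facts. The first is Krylov's estimate~\cite[Ch.~2, \S2]{K80}: for Borel $\Gamma$ and $R$ in a bounded range,
\begin{equation}\label{eq:krylov}
\E_x\int_0^{S_{B(x,R)}}\one_\Gamma(X_t)dt\le CR\,|\Gamma\cap B(x,R)|^{1/d}.
\end{equation}
The second is the support theorem~\cite[Theorem~I.8.5]{Bass}: if $R\le1$ and $\varphi$ is a path from $x$ with speed at most $N/R$, then
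\begin{equation}\label{eq:support}
\P_x\big(|X_t-\varphi(t)|\le R/N,\ \forall t\le R^2\big)\ge c(N)>0 .
\end{equation}
The third is the Krylov--Safonov theorem~\cite{KrS}: $P_tf$ is locally H\"older in $D$ for $t>0$ and $f$ bounded and measurable. With $t_1=1$, these three facts give (C3), (C2) and (C1) respectively. For (C3), take $\Gamma=D\setminus K$.

We also use elementary bounds, for $R\le1$. There is $c_0>0$ with $\P_x(S_{B(x,R)}>c_0R^2)\ge3/4$. If $O$ lies in a slab of width $R$, then $\E_x(S_O)\le CR^2$. Finally, if $O$ is open and $\sup_x\E_x(S_O)\le\ell^2$, then
\begin{equation}\label{eq:displ}
\P_x\Big(\sup_{t\le S_O}|X_t-x|\ge R\Big)\le Ce^{-cR/\ell}.
\end{equation}
Indeed, both $\P_x(S_O>R\ell)$ and the probability of moving by $R$ within time $R\ell$ are at most $Ce^{-cR/\ell}$.

\begin{lem}\label{lem:kill}
Let $O$ be open and bounded, $\Gamma\subset O$ Borel, and $t_*,M>0$. Assume that for every $z\in\Gamma$ there are $t\ge t_*$ and a stopping time $S$ with $\E_z(S)\le t$ and $\P_z(S_O\le S)\ge t/M$. Then $\E_x\int_0^{S_O}\one_\Gamma(X_s)ds\le M$ for all $x$.
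\end{lem}

\begin{proof}
By inner regularity, we may assume that $\Gamma$ is compact. Let $v(x)$ be the expectation to be bounded. Its supremum $V$ is finite and equals $\sup_\Gamma v$, by the strong Markov property. For $z\in\Gamma$, we have $v(z)\le t+(1-t/M)V$. If $V>M$, this gives $V\le V-t_*(V/M-1)$, which is impossible.
\end{proof}

In a chart~\eqref{eq:chart}, fix $r_1\le r_0/16$ such that $|f(x')|\le r_0/8$ for $|x'|\le2r_1$. Then
\[
K_p=\{|x'|\le2r_1,\ r_0/4\le x_d\le3r_0/4\}
\]
is a compact subset of $D$, on which $h$ is bounded below. Both convergence proofs cut the chart into three parts: one where absorption is fast, one where $h$ is not too small, and one of small volume.

\begin{lem}\label{lem:zones}
There is $\delta_0>0$ with the following property. Assume that there are $q\in(0,2)$ and $C_1$ such that, in each chart of a finite family whose balls $B(p,r_1/2)$ cover $\d D$, and for all small $r$, the set $D\cap B(p,r_1)$ is covered by Borel sets $\Gamma_1,\Gamma_2,\Gamma_3\subset D$ satisfying:
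\begin{itemize}
\item[(a)] $\E_x\int_0^{\tau_\d}\one_{\Gamma_1}(X_t)dt\le C_1r^2$ for all $x\in D$;
\item[(b)] $h\ge\exp(-C_1r^{-q})$ on $\Gamma_2$;
\item[(c)] $|\Gamma_3\cap B(x,R)|\le C_1rR^{d-1}+\delta_0R^d$ for all $x$ and all $R\ge r$.
\end{itemize}
Then~\eqref{eq:cv} holds.
\end{lem}

\begin{proof}
Let $k=C_1r^{-q}$ and $R=Nr$, with $N$ a large constant. For small $r$, every $x\in U_k$ is close to $\d D$, so $B(x,R)\subset B(p,r_1)$ for one of the charts. Before $S=S_k\wedge S_{B(x,R)}$, the process is in $\Gamma_1\cup\Gamma_3$. By (a), (c) and~\eqref{eq:krylov},
\[
\E_x(S)\le C_1r^2+CR^2(C_1/N+\delta_0)^{1/d}\le c_0R^2/4
\]
if $\delta_0$ is small and $N$ is large. Hence $\P_x(S_k>c_0R^2)\le1/2$ for all $x$. So $m(k)\le2c_0R^2\le Ck^{-2/q}$, which is summable, and Theorem~\ref{thm:general} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:meas}(i)}

Choose $a>a_+\ge0$ such that $\beta>a/(3a+4)$. Decreasing $\beta$ if needed, we may also assume that $\beta<a/(a+2)$. Then
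\[
\lambda:=\frac a{\beta(a+2)}>1,\qquad q_0:=\Big(\frac1\beta-1\Big)\frac a{a+2}<2 .
\]
For $r\le H\le r^\beta$, put
\[
\eps_H=H^{1/\beta},\qquad\rho_H=H^\lambda r^{2/(a+2)} .
\]
Then $\eps_H\le\rho_H\le r$ and $(\eps_H/\rho_H)^a=\rho_H^2/r^2$. In a chart, define
\[
g(z')=\max\big\{f(y')-H:\ r\le H\le r^\beta,\ |y'-z'|\le\rho_H\big\}.
\]
Let $\Gamma_1$, $\Gamma_2$, $\Gamma_3$ be the parts of $D\cap B(p,r_1)$ where, respectively, $z_d\le g(z')$, $z_d>g(z')+2r$, and $g(z')<z_d\le g(z')+2r$. Condition (c) of Lemma~\ref{lem:zones} follows from Fubini's theorem.

\subsubsection{Absorption on a spike}

Let $z\in\Gamma_1$. There are $H$ and $y'$ with $|y'-z'|\le\rho_H$ and $f(y')\ge z_d+H$. By H\"older continuity, there is a constant $c'\in(0,1)$ such that, within the chart, $D^c$ contains the spike
\[
\{x:\ |x'-y'|\le c'\eps_H,\ x_d\le z_d+H/2\}.
\]
So $z$ belongs to $O=\{c'\eps_H<|x'-y'|<2\rho_H\}$, and $\sup_x\E_x(S_O)\le C\rho_H^2$. Write $u=|x'-y'|$, let $A'$ be the upper left $(d-1)\times(d-1)$ block of $A$, and let $A_{nn}$ be its coefficient in the direction $x'-y'$. Then
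\[
2L(u^{-a})=au^{-a-2}\big[(a+1)A_{nn}-(\operatorname{tr}A'-A_{nn})+O(u)\big].
\]
This is non-negative in $O$ for small $r$, because $A_{nn}\ge1$, $\operatorname{tr}A'-A_{nn}\le(d-2)\kappa$ and $a+1>(d-2)\kappa$. By optional stopping, $X$ leaves $O$ through the inner boundary with probability at least
\[
(1-2^{-a})(c'\eps_H/\rho_H)^a=c\rho_H^2/r^2 .
\]
This quantity is bounded below by a power of $r$. On the other hand, $H/\rho_H\ge r^{-2/(a+2)}$. By~\eqref{eq:displ}, the probability of moving by $H/2$ before $S_O$ is smaller than any power of $r$. Hence $\P_z(\tau_\d\le S_O)\ge c\rho_H^2/r^2$ for small $r$. Lemma~\ref{lem:kill}, applied in $D$ with $t=C\rho_H^2$, gives (a).

\subsubsection{Escape along a vertical line}

Let $z\in\Gamma_2$. For $0\le s\le r_0/2$, put $H(s)=\min(s+r,r^\beta)$ and $R(s)=\rho_{H(s)}$. If $|y'-z'|\le R(s)$, then $f(y')\le g(z')+H(s)<z_d+s-r$. Since $R(s)\le r$, we get $B(z+se_d,R(s))\subset D$.

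Put $s'=s+R(s)/4$, so that $R(s)\le R(s')\le CR(s)$. By~\eqref{eq:support}, from any point of $B(z+se_d,R(s)/4)$ the process reaches $B(z+s'e_d,R(s')/4)$ before $\tau_\d$ with probability at least $c$. The number of such moves needed to go from $z$ to $K_p$ is at most
\[
C\int_0^{r_0/2}\frac{ds}{R(s)}\le Cr^{-2/(a+2)}\int_r^\infty H^{-\lambda}dH+\frac Cr\le Cr^{-q_0}+\frac Cr .
\]
By~\eqref{eq:super}, (b) holds with $q=\max(q_0,1)<2$.\qed

\begin{rem}
In dimension two, the same argument proves~\eqref{eq:cv} for every $X\in\cD_\kappa$ in every domain with continuous boundary. Take $g(z')=\max_{|y'-z'|\le r}f(y')-r$. From $z\in\Gamma_1$, the process crosses the half-line $\{y'\}\times(-\infty,z_d+r]$ within time $r^2$ with probability at least $c$, by~\eqref{eq:support}. On $\Gamma_2$, one can take $R(s)=r$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:moduli}(i)}

Replacing $\omega(s)$ by $\omega(s)+\sqrt s$ at most doubles the upper limit in the statement, since $\omega(s)\ge cs$ near $0$. So we assume that $\omega(s)\ge\sqrt s$. Put $\ell=r^{3/2}$ and define $\eps$ by $\omega(\eps)=cr$, so that $\eps\le\ell$. If $c$ is small enough, then within a chart
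\begin{equation}\label{eq:fat}
y\in D^c,\ H\ge r\quad\Longrightarrow\quad B(y-He_d,\eps)\subset D^c .
\end{equation}
We show that an obstacle which the process often hits at one height is still hit with a sizeable probability at all lower heights.

\subsubsection{Radial sub- and supersolutions}

Let $R=6d\ell$ and, for $u>0$,
\[
\phi_\pm(u)=\int_u^Rs^{1-d}\exp\Big(\mp C_2\int_s^R\big(\psi(v)+v\|b\|_\infty\big)\frac{dv}v\Big)ds .
\]
Put $g_y^\pm(z)=\phi_\pm(u)$, where $u=|A(y)^{-1/2}(z-y)|$. Note that $u\le|z-y|\le\sqrt\kappa\,u$. The matrix $A(y)^{-1/2}A(z)A(y)^{-1/2}$ is at least $I/\kappa$ and equals $I+O(\psi(u))$. Hence $Lg^\pm_y(z)$ is a positive multiple of
\[
\phi_\pm''(u)+\big(d-1+O(\psi(u)+u\|b\|_\infty)\big)\frac{\phi_\pm'(u)}u ,
\]
with implied constants depending only on $d$ and $\kappa$. If $C_2=C_2(d,\kappa)$ is large, we obtain $Lg_y^+\le0\le Lg_y^-$ away from $y$.

Let $\Lambda=\exp(C_2\int_\eps^1\psi(v)dv/v)$. We choose $c_\star$ so that $\Lambda^2\le1/r$ for small $r$. From the definition of $\phi_\pm$,
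\begin{equation}\label{eq:phi}
\begin{aligned}
&\phi_+(u)\le Cu^{2-d}\ \ (u\le R), &&\phi_+(u)\ge c\Lambda^{-1}u^{2-d}\ \ (\eps\le u\le R/2),\\
&\phi_-(u)\ge cu^{2-d}\ \ (u\le R/2),\quad &&\phi_-(u)\le C\Lambda u^{2-d}\ \ (u\ge\eps/\sqrt\kappa),
\end{aligned}
\end{equation}
and $\phi_-\le0$ on $[R,\infty)$.

\subsubsection{Below a thick cube}

Consider the cubes of a grid of mesh $\ell$ that meet $\{|z'|\le r_1,\ -r_1\le z_d\le r_0/2\}$. For such a cube $Q$, let $Q^*$ be the concentric ball of radius $d\ell$, and let $p_Q(x)=\P_x(\tau_\d<S_{Q^*})$. Call $Q$ \emph{thick} if the mean of $p_Q$ over $Q$ exceeds $\delta^2$, and \emph{thin} otherwise. The small constant $\delta$ is chosen below.

Let $Q$ be thick. Start $X$ uniformly in $Q$ and let $\mu$ be the law of $X_{\tau_\d}$ on the event $\{\tau_\d<S_{Q^*}\}$. This measure is carried by $D^c\cap Q^*$ and its mass is at least $\delta^2$. We claim that
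\begin{equation}\label{eq:pot}
\int(|z-y|\vee\eps)^{2-d}\mu(dz)\le C\Lambda\ell^{2-d},\qquad\forall y\in\R^d .
\end{equation}
This is clear if $y$ is farther than $2d\ell$ from the center of $Q$. Otherwise, $\min(g_y^+,\phi_+(\eps))(X_t)$ is a non-negative supermartingale up to $S_{Q^*}$, whose initial mean is at most $C\ell^{2-d}$. Optional stopping and~\eqref{eq:phi} give~\eqref{eq:pot}.

Now let $Q'=Q-He_d$ be a cube of the grid with $H\ge r$. Let $\mu'$ be the translate of $\mu$ by $-He_d$, and put $w=\int g_y^-\,\mu'(dy)$. Let $B'$ be the ball concentric with $Q'$ of radius $d\ell+\sqrt\kappa R$. By~\eqref{eq:fat}, the support of $\mu'$ is at distance at least $\eps$ from $\overline D$. So $Lw\ge0$ in $D\cap B'$, and~\eqref{eq:phi} and~\eqref{eq:pot} give
\[
w\le C\Lambda^2\ell^{2-d}\ \text{ on }\overline{D\cap B'},\qquad w\le0\ \text{ on }\d B',\qquad w\ge c\delta^2\ell^{2-d}\ \text{ on }Q'\cap D .
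\]
By optional stopping, for all $z\in Q'\cap D$,
\begin{equation}\label{eq:thick}
\P_z(\tau_\d\le S_{B'})\ge c\delta^2\Lambda^{-2}\ge c\delta^2\ell^2/r^2,\qquad\E_z(S_{B'})\le C\ell^2 .
\end{equation}

\subsubsection{Along a column of thin cubes}

If $Q$ is thin, there is a compact set $G_Q\subset Q\cap\{p_Q\le\delta\}$ with $|Q\setminus G_Q|\le2\delta|Q|$. Suppose that $Q$ and $Q^+=Q+\ell e_d$ are both thin, and let $x\in G_Q$. By~\eqref{eq:support}, with probability at least $c$ the process comes within $\ell/4$ of the center of $Q^+$ before leaving $Q^*$. From there, it stays in $Q^+$ during a time $c_0\ell^2/16$ with probability at least $3/4$. By~\eqref{eq:krylov}, it then meets $G_{Q^+}$ before leaving $Q^+$ with probability at least $1/2$, if $\delta$ is small. Since $p_Q(x)\le\delta$, we get $\P_x(T_{G_{Q^+}}<\tau_\d)\ge c/2-\delta\ge c/4$ for small $\delta$.

Consequently, if $Q$ and all the cubes above it are thin, then $C/\ell$ such moves lead from $G_Q$ to $K_p$. So $h\ge\exp(-Cr^{-3/2})$ on $G_Q$.

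\subsubsection{Conclusion}

In each vertical column, consider the highest thick cube, if there is one. Let $\Gamma_1$ be the part of $D$ in the cubes lying at least $r$ below it. Let $\Gamma_2$ be the union of the sets $G_Q$ over the cubes $Q$ above it, or over the whole column if no cube is thick. Let $\Gamma_3$ be the rest of $D\cap B(p,r_1)$.

Condition (a) of Lemma~\ref{lem:zones} follows from~\eqref{eq:thick} and Lemma~\ref{lem:kill}. Condition (b) holds with $q=3/2$. In each column, $\Gamma_3$ lies in a block of height at most $r+\ell$, together with a fraction at most $2\delta$ of the cubes above that block. So (c) holds if $\delta$ is small compared with $\delta_0$.\qed

\section{Failure of uniform convergence}\label{sec:neg}

We dig small wells in a flat floor and fill them with thin vertical spikes. The spikes repel the process at the bottom of a well and absorb it quickly higher up. Conditioned to survive, the process then stays in the well.

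\subsection{The construction}

Fix $2\le n\le d-1$ and locally Lipschitz functions $\mu_\pm:(0,\infty)\to[0,\kappa-1]$. Take sequences $\eps_j,\rho_j,r_j\to0$ with $r_j\le\omega(\eps_j)$. Passing to a subsequence, assume that $r_1\le1/100$ and $r_{j+1}\le r_j/10$. We drop the index $j$ when only one well is involved.

Let $Q=Q_j\subset\R^{d-1}$ be the cube of side $2r$ centered at $10re_1$. The concentric doubled cubes $2Q_j$ are disjoint. Let $\dd(x)$ be the distance from $(x_1,\dots,x_n)$ to the lattice $\rho\mathbb Z^n$. Put
\[
f_j(x')=-\min\Big\{4r,\ \frac r\eps\,\dd(x),\ \frac r\eps\operatorname{dist}(x',Q^c)\Big\},\qquad f=\min_jf_j,
\]
and $D=\{x'\in(-1,1)^{d-1},\ f(x')<x_d<1\}$. By concavity of $\omega$, we have $\min(4r,rs/\eps)\le4\omega(s)$ for all $s$. So $D$ has boundary of modulus $\omega$. The $j$th \emph{well} is $D\cap(Q_j\times(-\infty,0))$.

Let $\Pi$ be the projection on the first $n$ coordinates, and let $\mathbf n=\nabla\dd$ on $\{0<\dd<\rho/2\}$. Fix smooth cut-off functions with values in $[0,1]$ as follows:
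\begin{itemize}
\item $\chi=1$ on $[0,1/3]$ and $\chi=0$ on $[2/5,\infty)$;
\item $\chi_+=1$ on $[-4,-3]$, with support in $(-5,-2)$;
\item $\chi_-=1$ on $[-2,-1]$, with support in $(-3,-1/2)$;
\item $\zeta=1$ on $Q$, with support in $2Q$ and $|\nabla\zeta|\le C/r$.
\end{itemize}
On $(2Q\times\R)\cap\{\dd>0\}$, put
\[
A=I+\zeta(x')\chi\Big(\frac\dd\rho\Big)\Big[\chi_+\Big(\frac{x_d}r\Big)\mu_+(\dd)\,(\Pi-\mathbf n\mathbf n^*)+\chi_-\Big(\frac{x_d}r\Big)\mu_-(\dd)\,\mathbf n\mathbf n^*\Big].
\]
Elsewhere put $A=I$, and take $b=0$. Then $I\le A\le\kappa I$. The matrix $A$ is locally Lipschitz in $D$, and smooth in $D$ if $\mu_\pm$ are constant. Define
\[
N_+=(n-1)(1+\mu_+)-1,\qquad N_-=\frac{n-1}{1+\mu_-}-1,
\]
\[
\Phi_\pm(u)=\int_u^{\rho/3}\exp\Big(\int_s^{\rho/3}N_\pm(v)\frac{dv}v\Big)\frac{ds}s .
\]
These functions solve $\Phi_\pm''+(N_\pm+1)\Phi_\pm'/u=0$. Hence, for $x'\in Q$ and $0<\dd<\rho/3$, we have $L[\Phi_+(\dd)]=0$ when $-4r<x_d<-3r$, and $L[\Phi_-(\dd)]=0$ when $-2r<x_d<-r$. Also $c\le\Phi_\pm(\rho/4)\le C$.

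\begin{prop}\label{prop:neg}
Assume that, as $j\to\infty$,
\begin{equation}\label{eq:param}
\frac\eps\rho\to0,\qquad\frac\rho r\to0,\qquad\frac{\rho^2\Phi_+(4\eps)}{r^2}\to\infty,\qquad\frac{\rho^2\Phi_-(\eps)}{r^6}\to0 .
\end{equation}
Then there are points $x^j\in D$ such that, for every $t>0$, the law $\P_{x^j}(X_t\in\cdot\mid t<\tau_\d)$ gives the $j$th well a mass tending to $1$. In particular, \eqref{eq:cv} fails.
\end{prop}

\begin{proof}
\emph{Survival at the bottom.} Let $o=(10re_1,-7r/2)$ and
\[
G=\{x:\ |x-o|\le r/8,\ \dd(x)\ge\rho/4\}.
\]
For large $j$, the set $G$ is non-empty and every point of $B(o,r/2)$ with $\dd>4\eps$ belongs to $D$. Start from $x\in G$, and let $S$ be the first time $t\ge r^2$ at which $\dd(X_t)\ge\rho/4$. By~\eqref{eq:support}, with probability bounded below, $X$ stays in $B(o,r/4)$ up to time $r^2$ and $|X_{r^2}-o|\le r/16$. By~\eqref{eq:displ}, it moves by more than $r/16$ between $r^2$ and $S$ with probability at most $Ce^{-cr/\rho}$. So there is $\eta>0$ such that, with probability at least $2\eta$, $X$ stays in $B(o,r/2)$ up to time $S$ and $X_S\in G$.

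Consider the successive excursions from $\{\dd=\rho/4\}$ to $\{\dd=\rho/3\}$. Each lasts at least $c\rho^2$ with conditional probability at least $3/4$. So the mean number of excursions started by time $r^2$ is at most $Cr^2/\rho^2$. Each reaches $\{\dd=4\eps\}$ without leaving $B(o,r/2)$ with conditional probability at most $\Phi_+(\rho/4)/\Phi_+(4\eps)$. If $X$ stays in $B(o,r/2)$ and is absorbed before $S$, this must happen during one of these excursions. By~\eqref{eq:param}, the probability of that event is at most $\eta$ for large $j$. Thus $\P_x(S<\tau_\d,\ X_S\in G)\ge\eta$. Iterating from any $x^j\in G$,
\begin{equation}\label{eq:room}
\P_{x^j}(t<\tau_\d)\ge\eta^{1+t/r^2}.
\end{equation}

\emph{Absorption higher up.} Let $O$ be the part of the well where $-2r<x_d<-r$. We have $\dd>\eps$ on $O$. Start from any point of $O$ and run the process for a time $\rho^2$. By~\eqref{eq:support}, we then have $\dd\le\rho/4$ with probability at least $c$. In that case, continue until $\dd=\rho/3$. The total duration has mean at most $C\rho^2$. Optional stopping for $\Phi_-(\dd)$ shows that the process has left $O$ by then with probability at least $c/\Phi_-(\eps)$. By Lemma~\ref{lem:kill},
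\[
\sup_x\E_x(S_O)\le\ell^2:=C\rho^2\Phi_-(\eps).
\]
To leave the well alive, the process must visit the level $x_d=-3r/2$ and then move by $r/2$ before leaving $O$. By~\eqref{eq:displ}, this has probability at most $Ce^{-cr/\ell}$.

By~\eqref{eq:param}, $\ell=o(r^3)$, so this probability is negligible compared with~\eqref{eq:room} for each fixed $t$. This proves the first claim. The wells are disjoint, so the conditional laws at time $t$ cannot all be close to a single measure $\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:meas}(ii)}

The range of $\beta$ is non-empty only if $\kappa>1$, and then $a_+>0$. Take $n=d-1$ and $\mu_\pm=\kappa-1$, so that $N_+=a_+$ and $N_-\le a_-$. Take $\eps=r^{1/\beta}$, write $\xi=\rho/\eps$, and define $\rho$ by $\rho^2\xi^{a_+}=r^2\log(1/r)$. Then
\[
\xi^{a_++2}=r^{2-2/\beta}\log(1/r),\qquad\Phi_+(4\eps)\ge c\,\xi^{a_+},\qquad\Phi_-(\eps)\le\xi^{a_-}\log\xi .
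\]
The first three conditions in~\eqref{eq:param} follow. Up to logarithmic factors, $\rho^2\Phi_-(\eps)/r^6$ is at most
\[
r^{-4}\xi^{a_--a_+}\le r^{\,2(1/\beta-1)(a_+-a_-)/(a_++2)-4}.
\]
The last exponent is positive exactly when $\beta<(a_+-a_-)/(3a_+-a_-+4)$. Proposition~\ref{prop:neg} applies.\qed

\subsection{Proof of Theorem~\ref{thm:moduli}(ii)}

Take $n=2$, $\mu_-=0$ and $\mu_+=\min(c_3\psi,\kappa-1)$. We discard the first wells, so that $\mu_+=c_3\psi$ on $(0,\rho]$. In each well, $A-I=c_3\psi(\dd)\,\Xi$ with $\|\Xi\|\le1$ and $|\nabla\Xi|\le C/\dd$. Let $s=|x-y|$. If $s\ge\dd(x)/2$, then $\psi(\dd)\le3\psi(s)$ at both points. Otherwise $\psi(\dd(x))\,s/\dd(x)\le\psi(s)$, by concavity. In both cases, $\psi(\dd)\Xi$ varies by at most $C\psi(s)$ between $x$ and $y$. Hence $A$ has modulus $\psi$ if $c_3=c_3(d)$ is small.

Put $C_\star=14/c_3$. By assumption there is a sequence $\eps\to0$ along which, with $r=\omega(\eps)$,
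\[
\int_\eps^{1/\log(1/\eps)}\psi(v)\frac{dv}v\ge C_\star\log(1/r).
\]
Since $\psi(0+)=0$, this forces $\log(1/r)=o(\log(1/\eps))$. Take $\rho=r^4/\sqrt{\log(1/\eps)}$. Then $\rho/r\to0$ and $\log(\rho/\eps)\sim\log(1/\eps)$. Since $N_-=0$, we have $\rho^2\Phi_-(\eps)\le\rho^2\log(\rho/\eps)\le r^8$.

It remains to bound $\Phi_+$ from below. Using $\psi(0+)=0$ again,
\[
J:=\int_{4\eps}^{\rho/3}\psi(v)\frac{dv}v\ge(C_\star-o(1))\log(1/r).
\]
In the integral defining $\Phi_+(4\eps)$, keep only the values of $s$ below the geometric mean of $4\eps$ and $\rho/3$. For these, $\int_s^{\rho/3}\psi(v)dv/v\ge J/2$, because $\psi$ is non-decreasing. Therefore
\[
\rho^2\Phi_+(4\eps)\ge\frac{\rho^2}2\log\Big(\frac\rho{12\eps}\Big)e^{c_3J/2}\ge r^{1+o(1)} .
\]
All the conditions in~\eqref{eq:param} hold, and Proposition~\ref{prop:neg} applies.\qed

\end{document}
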